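# Lines, boxes and circles with large girth and small independence number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davies proved that intersection graphs of lines, and of axis-parallel boxes, in $\mathbb R^3$ can have arbitrarily large girth and chromatic number. We strengthen both theorems. For every $g\ge 11$ we construct $n$ lines whose intersection graph has girth at least $g$ and chromatic number at least $n^{1/(g-1)-o(1)}$. The best previous bound was $(\log n)^{1-o(1)}$. For boxes we obtain girth at least $g$ and chromatic number at least $(\log n)^{1/2-o(1)}$. We also prove polynomial bounds for lines in real projective space and for tangency graphs of circles. These results settle two conjectures of Tomon.

## 1. Introduction

We write $\alpha$ and $\chi$ for the independence number and the chromatic number. Every $n$-vertex graph satisfies $\chi\ge n/\alpha$. Boxes are always axis-parallel.

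### Previous results

Davies [3] constructed intersection graphs of boxes and of lines in $\mathbb R^3$ with arbitrarily large girth and chromatic number. Davies, Keller, Kleist, Smorodinsky and Walczak [4] did the same for tangency graphs of circles in the plane, solving Ringel's circle problem. These proofs use sparse Ramsey theorems, and $\chi$ grows extremely slowly with the number $n$ of objects. The best quantitative results I know of are due to Tomon.

* **Lines.** Triangle-free examples exist with $\chi=\Omega(n^{1/15})$ [9]. Examples of girth at least $g$ exist with $\chi=\Omega_g(\log n/(\log\log n)^2)$ [10]. In [9], Tomon conjectured that polynomial growth is possible for every fixed girth. He also conjectured polynomial growth for triangle-free intersection graphs of lines in real projective 3-space, where parallel lines meet.
* **Circles.** Examples of girth at least $g$ exist with $\chi=\Omega_g(\log n/(\log\log n)^2)$ [10].
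* **Boxes.** Triangle-free examples exist with $n/\alpha=\Omega(\log n/\log\log n)$ [10], improving Burling's $\chi=\Omega(\log\log n)$ [2]. Every triangle-free example has $\chi=O(\log n)$; see [10]. For arbitrary girth, I know of no improvement on Davies's construction, and of no earlier examples with $\alpha=o(n)$.

### New results

**Theorem 1 (lines).** Put $\gamma(4)=5$, and $\gamma(g)=\max\{10,g-1\}$ for $g\ge5$. For every $g\ge4$ there is a constant $C_g$ such that, for all sufficiently large $n$, there are $n$ lines in $\mathbb R^3$ whose intersection graph has girth at least $g$ and
$$\alpha\le n^{1-1/\gamma(g)}(\log n)^{C_g}.$$
In particular, $\chi\ge n^{1/\gamma(g)-o(1)}$.

This proves Tomon's first conjecture and raises the triangle-free exponent from $1/15$ to $1/5$. For $g\ge 11$, the exponent $1/(g-1)$ equals the one that the standard vertex-deletion proof of Erdős's theorem [5] gives for graphs with no geometric restriction.

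The exponent is optimal up to a factor tending to $2$ as $g\to\infty$. Indeed, every graph has a subgraph of minimum degree at least $\chi-1$. Breadth-first search in this subgraph shows that girth at least $g$ forces $\chi\le n^{1/\lfloor (g-1)/2\rfloor}+2$.

**Theorem 2 (boxes).** For all $g\ge4$ and $n\ge16$, there are $n$ boxes in $\mathbb R^3$ whose intersection graph has girth at least $g$ and
$$\alpha\le 13\,n\sqrt{\frac{g\log\log n}{\log n}}.$$

The boxes are grounded square boxes in the sense of [3]. The proof shows that $\exp(O(gk^2\log k))$ boxes suffice for girth at least $g$ and chromatic number at least $k$. For $g=4$, the bound of [10] is stronger.

**Theorem 3 (circles and projective lines).** For every $g\ge4$ and all sufficiently large $n$, there is an $n$-vertex graph of girth at least $g$ with $\alpha\le n^{1-1/(12g)}$ that is both

1. the tangency graph of $n$ circles in the plane, and
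2. the intersection graph of $n$ pairwise non-parallel lines in $\mathbb R^3$.

Non-parallel lines do not meet at infinity, so this proves Tomon's second conjecture, even with arbitrary girth.

### Methods and notation

The box construction combines Davies's grounded squares with a grid structure like that of Tomon's triangle-free graph [10]. The new step is to choose one random point on each grid line.

For lines and circles we follow the strategy of [9, 10]: sample a structured graph, and control independent sets by the Kleitman–Winston method [8]. The new ingredients are the graphs that we sample and the estimates for their short cycles.

We write $[k]=\{1,\dots,k\}$ and use $\|\cdot\|$ for the maximum norm. Logarithms are natural unless a base is shown. The notation $X\ll Y$ means $X\le CY$, where $C$ depends at most on $g$.

## 2. Boxes

Let $r\ge8$, $s=r^g$ and $Q=\{0,\dots,s-1\}^r$. A *grid line of direction $i$* is a set of $s$ points of $Q$ that agree outside coordinate $i$. There are $B=s^{r-1}$ grid lines of each direction.

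Choose a *mark* $x(L)\in L$ on each grid line $L$, uniformly and independently. Define a graph $G$ on the $rB$ grid lines as follows. Lines of the same direction are non-adjacent. If $L,L'$ have directions $i<j$, then
$$L\sim L'\iff x(L)\in L'.$$

**Lemma 4.** For every choice of marks, $G$ is an intersection graph of boxes in $\mathbb R^3$.

*Proof.* Put $\tau(x)=\sum_{k=1}^r x_k(4s)^{-k}$ and $w_j=s(4s)^{-j}$. Summing a geometric series gives
$$
\begin{aligned}
|\tau(x)-\tau(y)|&\le w_j &&\text{if $x,y$ agree in the first $j-1$ coordinates},\\
|\tau(x)-\tau(y)|&\ge 3w_j &&\text{otherwise}.
\end{aligned}\tag{1}
$$
Let $\sigma(x)=\tau(x_r,\dots,x_1)$. To a line of direction $i$ with mark $x$, assign the box
$$[\tau(x),\tau(x)+w_i]\times[\tau(x)-w_i,\tau(x)]\times[\sigma(x)-w_{r+1-i},\,\sigma(x)+w_{r+1-i}].$$

Consider lines $L,L'$ with directions $i\le j$ and marks $x,y$. The projections of their boxes to the first two coordinates meet exactly when $|\tau(x)-\tau(y)|\le\min(w_i,w_j)=w_j$. By (1), this says that $x,y$ agree before coordinate $j$.

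The third intervals meet exactly when $|\sigma(x)-\sigma(y)|\le w_{r+1-i}+w_{r+1-j}$. The right side lies between $w_{r+1-j}$ and $2w_{r+1-j}$. By (1), this says that $x,y$ agree after coordinate $j$.

So the boxes meet exactly when $x\in L'$. For $i=j$ this happens only if $L=L'$. ∎

**Lemma 5.** With probability at least $2/3$, we have $\alpha(G)\le3\sqrt r\,B$.

*Proof.* Fix a set $I$ of $m=\lceil3\sqrt r\,B\rceil$ grid lines. For $L\in I$, let $U(L)$ be the set of points of $L$ that lie on no line of $I$ of larger direction. These sets are pairwise disjoint, so $\sum_{L\in I}|U(L)|\le sB$.

The set $I$ is independent exactly when $x(L)\in U(L)$ for all $L\in I$. By the AM–GM inequality, this has probability
$$\prod_{L\in I}\frac{|U(L)|}{s}\le\Big(\frac Bm\Big)^m.$$
The expected number of independent sets of size $m$ is therefore at most
$$\binom{rB}{m}\Big(\frac Bm\Big)^m\le\Big(\frac{erB^2}{m^2}\Big)^m\le\Big(\frac e9\Big)^m<\frac13.\qquad∎$$

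**Lemma 6.** For $l\ge3$, the expected number of $l$-cycles in $G$ is at most $r^ls^{r-2}$.

*Proof.* Fix a cyclic sequence $i_1,\dots,i_l$ of directions in which consecutive terms are distinct. Call an index $h$ a *peak* if $i_h$ is larger than both neighbouring terms, and a *valley* if it is smaller than both. Peaks and valleys are equal in number, say $\mu$, and $\mu\le l/2$. Let $J$ be the set of indices that are not valleys, so $|J|=l-\mu\ge2$. Let $\nu$ be the number of distinct directions $i_h$ with $h\in J$.

Suppose that $L_1,\dots,L_l$ is a cycle with these directions. Let $P_h$ be the common point of $L_h$ and $L_{h+1}$, with indices modulo $l$. These points determine the lines. The points $P_{h-1}$ and $P_h$ agree outside coordinate $i_h$. If $h$ is a valley, they both equal $x(L_h)$.

If $\nu=1$, all the points $P_h$ lie on one grid line, and this line equals $L_h$ for every $h\in J$. That is impossible because $|J|\ge2$. So we may assume $\nu\ge2$.

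We now count the possible point sequences. There are $s^r$ choices for $P_0$. For each $h\in J$ there are at most $s$ choices for the new value of coordinate $i_h$. At the last occurrence of each direction in $J$ this value is forced, since $P_l=P_0$. So there are at most $s^{r+l-\mu-\nu}$ sequences.

For each sequence that gives distinct lines, the cycle prescribes the marks of the $l-\mu$ lines that are not peaks. This has probability $s^{-(l-\mu)}$. Thus each of the at most $r^l$ direction sequences contributes at most $s^{r-\nu}\le s^{r-2}$. ∎

**Proof of Theorem 2.** By Lemma 6, the expected number of cycles shorter than $g$ is at most $r^gs^{r-2}=B$. With probability at least $3/4$ there are at most $4B\le rB/2$ such cycles. Fix marks for which this and the bound of Lemma 5 both hold, and delete a vertex from each short cycle. We obtain a box graph of girth at least $g$ on $n_0$ vertices, where
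$$rB/2\le n_0\le r^{gr},\qquad \alpha\le6n_0/\sqrt r.$$

Given $n$, put $r=\lfloor\log n/(g\log\log n)\rfloor$. If $r<8$, the claimed bound exceeds $n$, so disjoint boxes suffice. Otherwise $n_0\le r^{gr}\le n$. Take $\lceil n/n_0\rceil$ mutually disjoint vertical translates of the construction and keep $n$ of the boxes. Then $\alpha\le12n/\sqrt r$. The theorem follows because $r\ge\frac89\log n/(g\log\log n)$. ∎

## 3. A sampling lemma

A *$(K,P)$-system* in a graph is a list of $K$ partitions of the vertex set, each into at most $P$ cliques, such that any two distinct vertices share a part in at most one of the partitions.

**Lemma 7.** Let $G$ be an $N$-vertex graph with a $(K,P)$-system, where $P\ge K\ge1$. Let $c_l$ be its number of $l$-cycles. Suppose that $0<p\le1$, $pN\ge100$, and
$$\sum_{l=3}^{g-1}c_lp^l\le\frac{pN}{20}.\tag{2}$$
Then $G$ has an induced subgraph with at least $pN/4$ vertices, girth at least $g$, and
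$$\alpha\ll pP+\frac PK\log^2N.$$

*Proof.* Let $U$ be a vertex set with $|U|\ge2P$. Applying the Cauchy–Schwarz inequality to each partition shows that the degree sum of $G[U]$ is at least $K(|U|^2/P-|U|)$. Hence $G[U]$ has a vertex of degree at least $K|U|/(2P)$.

Fix an ordering of the vertices. Given an independent set $I$, start with $U=V(G)$ and $F=\emptyset$. While $|U|\ge2P$, take the first vertex $v$ of maximum degree in $G[U]$ and do the following.

* If $v\notin I$, remove $v$ from $U$.
* If $v\in I$, add $v$ to $F$, and remove $v$ and its neighbours from $U$.

At the end, $I\subseteq F\cup U$ and $|U|<2P$. The final $F$ determines the final $U$, since it determines every decision in the procedure. Each addition to $F$ multiplies $|U|$ by at most $e^{-K/(2P)}$, so
$$|F|\le f:=1+(2P/K)\log N.$$
Thus at most $N^{2f}$ final sets $U$ occur.

Let $X$ contain each vertex independently with probability $p$, and put $t=\lceil12pP+2f\log_2N+3\rceil$. For each final set $U$,
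$$\Pr(|U\cap X|\ge t)\le(ep|U|/t)^t\le2^{-t}.$$
So $\alpha(G[X])\le f+t$ with probability at least $7/8$.

By Chebyshev's inequality, $|X|\ge pN/2$ with probability at least $24/25$. By (2) and Markov's inequality, $G[X]$ has at most $pN/4$ cycles shorter than $g$ with probability at least $4/5$. Choose $X$ with all three properties and delete a vertex from each short cycle. ∎

## 4. Lines

### 4.1 Lattice lines

Let $d\in\{2,3\}$, let $B\ge q$ be large integers, and let $A\subseteq\{0,\dots,q-1\}^d$. Let $G(A,B)$ be the intersection graph of the lines
$$\ell_{a,b}=\{(t,b+ta):t\in\mathbb R\}\subset\mathbb R^{d+1},\qquad (a,b)\in A\times[B]^d.$$
Distinct lines $\ell_{a,b}$ and $\ell_{a',b'}$ meet exactly when $a\ne a'$ and $b-b'\in\mathbb R(a-a')$.

Even for $d=3$, this is an intersection graph of lines in $\mathbb R^3$. Any two lines in $\mathbb R^4$ lie in an affine hyperplane; choose one for each pair. Project along a direction parallel to none of these finitely many hyperplanes. The projection is injective on the union of any two of the lines, so it preserves the intersection graph.

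For each integer $1\le t\le B/q$, partition the lines according to the value of $b+ta\in[2B]^d$. Each part consists of concurrent lines, and two distinct lines meet at most once. So $G(A,B)$ has a $(K,P)$-system with
$$K=\lfloor B/q\rfloor,\qquad P=(2B)^d.\tag{3}$$

For $e\in\{2,3,6\}$, define
$$S_e=\{(a,b)\in\mathbb Z^e\times\mathbb Z^e:\ 0<\|a\|\le q,\ \|b\|\le B,\ b\in\mathbb Ra\}.$$
The difference of two adjacent vertices of $G(A,B)$ lies in $S_d$. Call an integer vector *primitive* if its coordinates have greatest common divisor $1$. Every element of $S_e$ can be written uniquely as
$$(jv,kv),\qquad v\text{ primitive},\quad 1\le j\le q/\|v\|,\quad |k|\le B/\|v\|,\tag{4}$$
with $j,k$ integers. Given $v$, there are at most $q/\|v\|$ choices of $j$ and at most $3B/\|v\|$ choices of $k$. There are $O(h^{e-1})$ integer vectors of norm $h$, so
$$|S_2|\ll qB\log q,\qquad |S_6|\ll q^5B.\tag{5}$$

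### 4.2 Proof of Theorem 1 for $g=4$

Let $q$ be a large prime. Take $d=2$, $B=q^3$ and
$$A=\{(x,\ x^2\bmod q):0\le x<q\}.$$
Then $G(A,B)$ has $N=q^7$ vertices. Any three distinct directions $(1,a)$ with $a\in A$ are linearly independent, because their determinant is a nonzero Vandermonde determinant modulo $q$.

Three pairwise intersecting lines are coplanar or concurrent, so every triangle of $G(A,B)$ consists of concurrent lines. Its vertices $(a,b),(a',b'),(a'',b'')$ therefore satisfy
$$b'-b=t(a-a'),\qquad b''-b=t(a-a'')$$
for some real $t$. Let $x,x',x''$ be the first coordinates of $a,a',a''$, and put $u=(x-x',x-x'')$. Then $(u,tu)\in S_2$, and this pair together with $(a,b)$ determines the triangle. By (5), $c_3\ll Nq^4\log q$.

Thus (2) holds with $p=1/(q^2\log q)$. By (3) and Lemma 7, there is a triangle-free induced subgraph with at least $q^5/(4\log q)$ vertices and $\alpha\ll q^4\log^2q$.

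Given $n$, Bertrand's postulate provides a prime $q\ll(n\log n)^{1/5}$ with $q^5/(4\log q)\ge n$. Keeping any $n$ vertices proves the claim. ∎

### 4.3 Counting short cycles

The cases $5\le g\le10$ of Theorem 1 follow from the case $g=11$. So fix $g\ge11$, let $q$ be a large integer, and take
$$d=3,\qquad A=\{0,\dots,q-1\}^3,\qquad B=\lceil q^{(g-3)/2}\rceil.$$
Then
$$B\ge q^4,\qquad B^2\ge q^{g-3}.\tag{6}$$
In the rest of this section, $X\lesssim Y$ means $X\le C(\log q)^CY$, where $C$ depends only on $g$.

Let $z_l$ be the number of $l$-tuples of elements of $S_3$ with sum zero. We will prove the following estimate.

**Proposition 8.** For $3\le l\le g-1$, we have $z_l\lesssim(qB)^{l-1}$.

Let $\mathcal P$ be the set of primitive $v\in\mathbb Z^3$ with $\|v\|\le q$. Counting vectors by their norm gives
$$\sum_{v\in\mathcal P}\|v\|^{-1}\ll q^2,\qquad\sum_{v\in\mathcal P}\|v\|^{-2}\ll q,\qquad\sum_{v\in\mathcal P}\|v\|^{-3}\ll\log q.\tag{7}$$
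A plane $\Pi$ projects injectively onto some coordinate plane, so it contains $O(h^2)$ integer vectors of norm at most $h$. Hence, uniformly in $\Pi$,
$$\sum_{v\in\mathcal P\cap\Pi}\|v\|^{-2}\ll\log q.\tag{8}$$

For $v_1,\dots,v_m\in\mathcal P$, write $h_i=\|v_i\|$ and define
$$T(v_1,\dots,v_m)=\max_{y\in\mathbb Z^3}\#\Big\{k\in\mathbb Z^m:\ |k_i|\le B/h_i\text{ for all }i,\ \sum_ik_iv_i=y\Big\}.$$

The next lemma counts quadruples according to the linear relation that they satisfy, as in Katznelson's count of singular integer matrices [7]. We use Blichfeldt's inequality [1]: if the points of a lattice $\Gamma$ in a three-dimensional convex body $W$ are not coplanar, then
$$|W\cap\Gamma|\le6\operatorname{vol}(W)/\det\Gamma+3.$$
Such a body contains a lattice tetrahedron, so the right side is at most $24\operatorname{vol}(W)/\det\Gamma$.

**Lemma 9.** Summing over all quadruples in $\mathcal P^4$ of rank $3$, we have
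$$\sum\frac{T(v_1,v_2,v_3,v_4)}{h_1h_2h_3h_4}\lesssim Bq^4.$$

*Proof.* For such a quadruple, the integer relations $\sum k_iv_i=0$ are the multiples of a primitive vector $\kappa\in\mathbb Z^4$. Since no $v_i$ is zero, $\kappa$ has at least two nonzero coordinates. By Cramer's rule, $|\kappa_i|h_i\le6q^4$ for each $i$.

Let $\eta_i$ be the power of two with $h_i\le\eta_i<2h_i$. Let $H$ be the power of two with
$$H/2<\max_i|\kappa_i|\eta_i\le H.$$
Then $H\ll q^4\le B$. There are $O(\log^5q)$ possibilities for $(\eta_1,\dots,\eta_4,H)$, so it suffices to show that each contributes $O(Bq^4)$. Fix one that occurs, and put $\eta=\eta_1\eta_2\eta_3\eta_4$. We need three estimates.

First, any two integer solutions of $\sum k_iv_i=y$ differ by a multiple of $\kappa$. Hence
$$T(v_1,\dots,v_4)\le1+\frac{2B}{\max_i|\kappa_i|h_i}\ll\frac BH.$$

Second, there are at most $\prod_i(1+2H/\eta_i)$ choices of $\kappa$.

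Third, each $\kappa$ arises from $O((\eta/H)^3)$ quadruples. To see this, put
$$\Gamma=\kappa^\perp\cap\mathbb Z^4,\qquad W=\kappa^\perp\cap\prod_i[-\eta_i,\eta_i].$$
The rows of the $3\times4$ matrix with columns $v_1,\dots,v_4$ are three linearly independent points of $W\cap\Gamma$, and $0\in W\cap\Gamma$. So Blichfeldt's inequality applies whenever $\kappa$ arises at all. Since $\kappa$ is primitive, $\det\Gamma$ equals its Euclidean length $|\kappa|_2$. Choose $i$ maximising $|\kappa_i|\eta_i$. Projecting along the $i$th axis gives
$$\operatorname{vol}(W)\le\frac{|\kappa|_2}{|\kappa_i|}\prod_{j\ne i}2\eta_j.$$
Therefore $|W\cap\Gamma|\ll\eta/H$, and choosing the three rows proves the third estimate.

Since $h_1h_2h_3h_4\gg\eta$, the contribution is at most a constant times
$$\frac1\eta\cdot\frac BH\cdot\Big(\frac\eta H\Big)^3\prod_{i=1}^4\Big(1+\frac H{\eta_i}\Big)=B\prod_{i=1}^4\Big(\eta_i+\frac{\eta_i^2}H\Big).$$
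If $H\ge q$, each factor in the last product is at most $6q$. If $H<q$, take two indices with $\kappa_i\ne0$. They satisfy $\eta_i\le H$, so their factors are at most $2H$. The other two factors are at most $6q^2/H$. In both cases the product is $O(q^4)$. ∎

**Lemma 10.** For $2\le m\le g-3$,
$$E_m:=\sum_{v_1,\dots,v_m\in\mathcal P}\frac{T(v_1,\dots,v_m)}{h_1\cdots h_m}\lesssim B^{m-1}.$$

*Proof.* Split the sum according to the rank of the tuple. The summand is symmetric, so we may reorder the vectors at the cost of a constant factor.

*Rank 1.* Every $v_i$ equals $\pm v_1$, so $T\ll(B/h_1)^{m-1}$. Since $2m-1\ge3$, (7) bounds the contribution by a constant times
$$B^{m-1}\sum_{v\in\mathcal P}\|v\|^{-(2m-1)}\lesssim B^{m-1}.$$

*Rank 2.* Assume that $v_1,v_2$ are independent. Then $y$ and $k_3,\dots,k_m$ determine $k_1,k_2$, so $T\ll\prod_{i\ge3}(B/h_i)$. The vectors $v_3,\dots,v_m$ lie in the plane spanned by $v_1,v_2$. By (7), (8) and (6), the contribution is
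$$\ll q^4(B\log q)^{m-2}\lesssim B^{m-1}.$$

*Rank 3, with $m=3$.* Here $T\le1$. By (7) and (6), the contribution is $\ll q^6\le B^2$.

*Rank 3, with $m\ge4$.* Assume that $v_1,\dots,v_4$ have rank $3$. Choosing $k_5,\dots,k_m$ first gives
$$T(v_1,\dots,v_m)\ll T(v_1,\dots,v_4)\prod_{i\ge5}(B/h_i).$$
By Lemma 9, (7) and (6), the contribution is
$$\lesssim Bq^4(qB)^{m-4}=q^mB^{m-3}\le B^{m-1}.\qquad∎$$

**Proof of Proposition 8.** Write the elements of a zero-sum tuple as $(a_i,b_i)=(j_iv_i,k_iv_i)$, as in (4).

Suppose first that $l=3$. The first two elements determine the third. The number of triples with $v_2=\pm v_1$ is
$$\ll\sum_{v\in\mathcal P}(qB/\|v\|^2)^2\lesssim(qB)^2.$$
In any other triple, $a_1$ and $a_2$ are independent. Writing $b_i=t_ia_i$, we get $t_1a_1+t_2a_2=t_3(a_1+a_2)$, so $t_1=t_2$. Thus $((a_1,a_2),(b_1,b_2))\in S_6$. By (5) and (6), the number of these triples is $\ll q^5B\le(qB)^2$.

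Now let $l\ge4$ and $m=l-2$. Put $f(a)=\#\{b:(a,b)\in S_3\}$. For any $w\in\mathbb Z^3$, the Cauchy–Schwarz inequality and (7) give
$$\sum_af(a)f(w-a)\le\sum_af(a)^2\ll\sum_{v\in\mathcal P}\frac q{\|v\|}\cdot\frac{B^2}{\|v\|^2}\lesssim qB^2.\tag{9}$$

Fix $v_1,\dots,v_m$. There are at most $\prod_{i\le m}(q/h_i)$ choices of $a_1,\dots,a_m$. These determine $a_{m+1}+a_{m+2}$, so by (9) there are $\lesssim qB^2$ choices for the last two elements of the tuple. The sum $b_1+\dots+b_m$ is then prescribed, which leaves at most $T(v_1,\dots,v_m)$ choices of $b_1,\dots,b_m$. By Lemma 10,
$$z_l\lesssim q^{m+1}B^2E_m\lesssim(qB)^{m+1}=(qB)^{l-1}.\qquad∎$$

### 4.4 Proof of Theorem 1 for $g\ge11$

The graph $G(A,B)$ has $N=q^3B^3$ vertices and at most $Nz_l$ cycles of length $l$. By Proposition 8, condition (2) holds for
$$p=\frac1{qB(\log q)^C}$$
if $C=C(g)$ is large enough. By (3) and Lemma 7, there is an induced subgraph of girth at least $g$ with at least
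$$\frac{pN}4\ge\frac{q^{g-1}}{4(\log q)^C}$$
vertices and
$$\alpha\ll pB^3+qB^2\log^2q\ll q^{g-2}\log^2q.$$
Given a large $n$, choose $q\ll(n(\log n)^C)^{1/(g-1)}$ so that this subgraph has at least $n$ vertices, and keep any $n$ of them. ∎

## 5. Circles and projective lines

We use the classical description of circles, and of certain lines, by symmetric $2\times2$ matrices. A common realisation of one graph by circles and by lines also appears in [10].

**Lemma 11.** Let $V$ be a finite set of symmetric $4\times4$ integer matrices, and join two of them if their difference has rank one. The resulting graph is a tangency graph of circles. It is also an intersection graph of pairwise non-parallel lines in $\mathbb R^3$.

*Proof.* Choose $a,b\in\mathbb R^4$ whose eight coordinates are algebraically independent over $\mathbb Q$. Define the linear functions
$$f_1(Y)=a^{\mathsf T}Ya,\qquad f_2(Y)=a^{\mathsf T}Yb,\qquad f_3(Y)=b^{\mathsf T}Yb.$$
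Let $Z$ be a nonzero symmetric integer matrix. Algebraic independence gives $f_1(Z)\ne0$. Moreover,
$$f_1(Z)f_3(Z)-f_2(Z)^2=0\iff\operatorname{rank}Z=1.\tag{10}$$
Indeed, the expression is an integer polynomial in $a,b$, so it vanishes only if it vanishes identically. It does so when $Z$ has rank one. When $Z$ has larger rank, it is nonzero at a pair of orthonormal eigenvectors with nonzero eigenvalues.

To $Y\in V$ assign the line
$$\{(t,\ f_1(Y)t+f_2(Y),\ f_2(Y)t+f_3(Y)):t\in\mathbb R\}.$$
Let $Y\ne Y'$ and $Z=Y-Y'$. The two lines are not parallel, since $f_1(Z)\ne0$. They meet exactly when $t=-f_2(Z)/f_1(Z)$ satisfies $f_2(Z)t+f_3(Z)=0$. This is condition (10).

Next, assign to $Y$ the circle with centre $\big(\frac12(f_1(Y)-f_3(Y)),\,f_2(Y)\big)$ and radius $r_0+\frac12(f_1(Y)+f_3(Y))$. Take $r_0$ so large that all radii are positive and no two circles are externally tangent. The circles are distinct because $f_1(Z)\neq0$. For two of them, the squared difference of the radii minus the squared distance between the centres equals $f_1(Z)f_3(Z)-f_2(Z)^2$. So (10) also characterises internal tangency. ∎

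**Proof of Theorem 3.** Let $m$ be a large integer and put $\rho=m^{g-1}$. By the pigeonhole principle, there is a positive integer $R\le3\rho^2$ such that the sphere
$$\Omega=\{x\in\mathbb R^3:x_1^2+x_2^2+x_3^2=R\}$$
contains a set $X$ of $\lceil\rho/3\rceil$ points of $[\rho]^3$.

Let $\Lambda$ be the group of symmetric integer matrices $(Y_{ij})_{0\le i,j\le3}$ with
$$Y_{11}+Y_{22}+Y_{33}=R\,Y_{00}.$$
Let $V$ consist of those $Y\in\Lambda$ with
$$Y_{00}\in[m],\qquad Y_{01},Y_{02},Y_{03}\in[m\rho],\qquad Y_{11},Y_{22},Y_{12},Y_{13},Y_{23}\in[m\rho^2].$$
These nine entries are free and determine $Y_{33}$, so $N=|V|=m^9\rho^{13}$. Let $G$ be the graph on $V$ from Lemma 11. For $x\in\Omega$, put $Y_x=(1,x)(1,x)^{\mathsf T}$, where $(1,x)$ is a column vector.

*Clique partitions.* For each $x\in X$, partition $V$ by the cosets of $\mathbb ZY_x$ in $\Lambda$. Each part is a clique. The matrices $Y_x$ are pairwise non-proportional, so two vertices share a part in at most one partition.

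If $Y\in V$, the $m$ matrices $Y+jY_x$ with $0\le j<m$ lie in the set obtained by doubling the nine ranges above. That set has $2^9N$ elements, so each partition has at most $2^9N/m$ parts. Thus $G$ has a $(K,P)$-system with
$$K=\lceil\rho/3\rceil,\qquad P=2^9N/m.$$

*Degrees.* A rank-one matrix $Z\in\Lambda$ has the form $\pm vv^{\mathsf T}$, where $v\neq0$ is real and $v_1^2+v_2^2+v_3^2=Rv_0^2$. This forces $v_0\ne0$. Hence $Z=\lambda Y_x$, where $\lambda=Z_{00}$ is a nonzero integer and $x\in\Omega\cap\mathbb Q^3$.

Let $w$ be the least positive integer with $wx\in\mathbb Z^3$. Then $u=(w,wx)$ is primitive and $Z=(\lambda/w^2)uu^{\mathsf T}$. The entries of $uu^{\mathsf T}$ have greatest common divisor $1$, so $w^2$ divides $\lambda$. If $Z$ is a difference of two vertices, then also $|\lambda|<m$.

The number of representations of $k\ge1$ as a sum of two squares is $O_\varepsilon(k^\varepsilon)$ for every $\varepsilon>0$ [6]. So the number $r_3(k)$ of representations as a sum of three squares is $O_\varepsilon(k^{1/2+\varepsilon})$. The maximum degree $\Delta$ of $G$ therefore satisfies
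$$\Delta\le\sum_{w\le\sqrt m}r_3(Rw^2)\,\frac{2m}{w^2}\le\rho\,m^{1+o(1)}\qquad(m\to\infty).$$

*Common neighbours.* A common neighbour $Y+\lambda Y_x$ of distinct vertices $Y,Y'$ gives a representation
$$Y'-Y=\lambda Y_x+\mu Y_y,$$
where $x,y\in\Omega$, and $\lambda,\mu$ are nonzero integers of absolute value less than $m$. The right side has rank one if $x=y$ and rank two otherwise.

If $Y'-Y$ has rank one, it determines $x$, and there are at most $2m$ choices of $\lambda$. If it has rank two, its column space is spanned by $(1,x)$ and $(1,y)$, so it determines the line through $x$ and $y$. A line meets $\Omega$ in at most two points. Thus $\{x,y\}$ and the corresponding coefficients are determined, and there are at most two common neighbours.

So any two vertices have at most $2m$ common neighbours. Choosing a path on $l-1$ vertices and then a common neighbour of its ends gives $c_l\le2mN\Delta^{l-2}$.

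*Sampling.* Take $p=1/\rho$. For $3\le l\le g-1$,
$$\frac{c_lp^l}{pN}\le2mp\,(p\Delta)^{l-2}\le\frac{m^{l-1+o(1)}}{\rho}\le m^{-1+o(1)}.$$
So (2) holds for large $m$. Lemma 7 gives an induced subgraph of girth at least $g$ with at least $pN/4=m^{12g-3}/4$ vertices and
$$\alpha\ll\frac N{m\rho}\log^2N\ll m^{12g-4}\log^2m.$$

Given a large $n$, take $m=\lceil(4n)^{1/(12g-3)}\rceil$ and keep $n$ vertices. Then $\alpha\ll n^{1-1/(12g-3)}\log^2n$, so $\alpha\le n^{1-1/(12g)}$ once $n$ is large enough. Lemma 11 supplies both geometric representations. ∎

## 6. Remaining gaps

For boxes of fixed girth at least $5$, the largest possible chromatic number now lies between $(\log n)^{1/2-o(1)}$ and $O(\log n)$. For lines and for circles of girth at least $g$, it is $n^{\Theta(1/g)}$. We do not determine the exact exponent in any of these cases.
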